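\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\eps}{\epsilon}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\tw}[1]{{}^#1\!}

\begin{document}

\title[Products of two regular semisimple classes]
{A Simpler Proof of the Guralnick--Tiep Covering Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Tiep proved that the non-central elements of a finite
quasisimple group of Lie type are covered by the product of two regular
semisimple classes, one of prime order and one whose order involves at most
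two primes. We give a simpler proof of the full statement. It uses neither the
covering theorems of Malle--Saxl--Weigel and Guralnick--Malle nor a computer.
The main point is that, for suitable classes, the Frobenius character sum is an
average of determinants $\det(1+A)$, where $A$ is a real contraction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\GC$ be a simply connected simple algebraic group in characteristic
$p>0$, and let $F$ be a generalized Frobenius endomorphism of $\GC$. Throughout
the paper, $G=\GC^F$ is assumed to be quasisimple. We say that a pair $(x,y)$
of elements \emph{covers} $G$ if $x^G\cdot y^G\supseteq G\setminus Z(G)$.
Covering pairs with few primes in their orders are the main tool in the
effective Waring-type results of Guralnick and Tiep. Our aim is to simplify the
proof of their theorem on such pairs, \cite[Theorem 1.1]{GT}.

\begin{thm}\label{main}
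{\sl The group $G$ is covered by a pair $(x,y)$ of regular semisimple
elements, where $x$ has prime order $r$ and $y$ is an $\{s_1,s_2\}$-element,
for some primes $r,s_1,s_2\neq p$. Outside types $B_{2n}$ and $C_{2n}$ one has
$s_1=s_2$. In addition, $|y|$ is square-free unless $G$ is
$SL_2(5)$, $SL_2(17)$, $Sp_4(3)$ or $Spin_9(3)$.}
\end{thm}

The proof in \cite{GT} takes most of the classical groups from \cite{MSW} and
most of the exceptional groups from \cite{GM}. Its longest part concerns type
$D_{2n}$. There the relevant characters are found by symbol combinatorics and
Alvis--Curtis duality, and one of them is estimated by separate methods in odd
and even characteristic. Several groups and families of small rank are handled
with {\sf GAP} and {\sf Chevie}.

Here, apart from a few cases of small rank, all the classical groups are
handled by one inequality. Let $m$ be the rank of the $BN$-pair of $G$. Let
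$\rho_0=1_G,\rho_1,\ldots,\rho_m=\St$ be the principal series characters
labeled by the exterior powers of the reflection representation of its Weyl
group.

\begin{thm}\label{positive}
{\sl Let $1+c_1X+\cdots+c_mX^m$ be a real polynomial of degree $m$ with all its
roots on the unit circle. Then, for every $g\in G\setminus Z(G)$,
$$1+\sum_{i=1}^m c_i\,\frac{\rho_i(g)}{\rho_i(1)}>0.$$}
\end{thm}

The proof is linear algebra and involves no character values. For instance,
the positivity needed in type $D_m$ with $m$ even is the case of the polynomial
$(1-X)(1-X^{m-1})$.

The elements $x$ and $y$ still have to be chosen type by type. For the
exceptional groups and the small cases we use published character degrees and
centralizer orders, and a few entries of printed character tables.

The plan of choosing two tori on which few characters are simultaneously
nonzero is that of \cite{MSW}. Weak orthogonality, and its verification by
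eigenvalues, come from \cite[\S2]{LST} and \cite[\S2.1]{GT}. Most of our tori
and primes are the ones used in \cite{MSW,GM,GT}. We also borrow Gow's
reduction modulo $p$ \cite{Gow}, the Gauss decomposition method of Ellers and
Gordeev \cite{EG}, and Macbeath's trace computation \cite{Mac}. Formula
(\ref{average}) below is the known matrix form of the Schur--Szeg\H{o}
composition of polynomials, cf.\ \cite{MSS}. The recent preprint \cite{LWZ} on
Thompson's conjecture treats a related problem, but its classes need not be
semisimple or of prime order.

Theorem \ref{positive} is proved in \S2. In \S3 we derive two covering
criteria and use them to prove Theorem \ref{main}.

\section{An inequality for principal series characters}

Let $B$ be a Borel subgroup of $G$, and let $(W,S)$ be the irreducible Coxeter
system of the $BN$-pair, so that $|S|=m$. Put $e=|B|^{-1}\sum_{b\in B}b$ and
$H=e\,\CC G\,e$. For $h\in BwB$, the element $a_w=ehe$ depends only on $w$,
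and $a_w=a_{s_1}\cdots a_{s_l}$ for any reduced expression $w=s_1\cdots s_l$.
If $V$ is a unitary $\CC G$-module and $s\in S$, then $a_s$ is self-adjoint on
$eV$, with eigenvalues in $\{1,-1/q_s\}$, where $q_s=|BsB|/|B|\geq2$.

By the \emph{principal series} we mean the set of irreducible constituents of
$1_B^G$. The map $V\mapsto eV$ matches them with the simple $H$-modules, and so
with $\Irr(W)$. Under this labeling, Harish-Chandra restriction corresponds to
restriction to parabolic subgroups of $W$.

We recall the \emph{reflection module} $M$ of $H$ from \cite[\S9]{CIK}. It has
dimension $m$. Write $A_w$ for the action of $a_w$ on $M$. Then each $1-A_s$
has rank one, and the images of these $m$ operators span $M$. The $H$-module
attached to $\rho_i$ is $\Lambda^iM$, with $a_w$ acting as $\Lambda^iA_w$.

Give $M$ the inner product coming from a unitary module affording $\rho_1$,
and let $v_s$ be a unit vector in the image of $1-A_s$. If $s\neq s'$ commute,
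then $v_s\perp v_{s'}$. As the Coxeter graph is a tree, we can rescale the
$v_s$ to make all their inner products real. From now on we replace $M$ by the
real span of the $v_s$. On this Euclidean space, $A_s$ fixes $v_s^\perp$
pointwise and shortens every other vector.

Hence $\|A_w\|\leq1$. If $\|A_wv\|=\|v\|$, then $v$ is fixed by each factor of
$A_w$ in turn. So $v\perp v_s$ for all $s$ in the \emph{support} of $w$, that
is, for all $s$ occurring in a reduced expression. Therefore
\begin{equation}\label{strict}
 \|A_w\|<1\quad\mbox{if $w$ has support $S$.}
\end{equation}

\begin{lem}\label{support}
{\sl Every non-central class of $G$ meets some $BwB$ with $w$ of support $S$.}
\end{lem}

\begin{proof}
Choose $h\in BwB$ in the class, with the support $J$ of $w$ as large as
possible. The intersection of the conjugates of $B$ is $Z(G)$, so
$J\neq\emptyset$. Suppose that $J\neq S$, and take $s\in S\setminus J$ joined
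to $J$ in the Coxeter graph. The simple root $\alpha_s$ has non-positive inner
product with the simple roots in $J$. Its stabilizer in $W_J$ is therefore
generated by the members of $J$ which fix it, and so $w\alpha_s\neq\alpha_s$.
Since $w\alpha_s$ is positive, so is $sw\alpha_s$. Thus $sws$ is longer than
$w$ by two. Conjugating $h$ by a representative of $s$ gives an element of
$BswsB$, and $sws$ has support $J\cup\{s\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Put $c_0=1$. By the hypothesis on the roots, there is $\sigma\in O(M)$ with
$\det(1+X\sigma)=\sum_ic_iX^i$, that is, $c_i=\tr\Lambda^i\sigma$. Each
$\Lambda^iM$ is an absolutely irreducible $O(M)$-module. By Schur's lemma, the
mean of $\Lambda^i(k\sigma k^{-1})$ over $k\in O(M)$ is the scalar
$c_i/\binom mi$. Consequently
\begin{equation}\label{average}
 f(w):=\sum_{i=0}^m c_i\,\frac{\tr\Lambda^iA_w}{\binom mi}
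 =\int_{O(M)}\det(1+k\sigma k^{-1}A_w)\,dk.
\end{equation}
A real operator $A$ has $\det(1+A)\geq0$ if $\|A\|\leq1$, and $\det(1+A)>0$ if
$\|A\|<1$. So $f\geq0$, and by (\ref{strict}) we have $f(w)>0$ when $w$ has
support $S$.

The mean of the class $g^G$ acts as the scalar $\rho_i(g)/\rho_i(1)$ on a
module affording $\rho_i$. Multiplying by $e$ on both sides and taking traces,
we obtain
$$\sum_{i=0}^m c_i\,\frac{\rho_i(g)}{\rho_i(1)}
  =\sum_{w\in W}\frac{|g^G\cap BwB|}{|g^G|}\,f(w).$$
This is positive by Lemma \ref{support}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Two covering criteria}
Let $x,y\in G$ be regular semisimple, so that $T_1=C_G(x)$ and $T_2=C_G(y)$
are maximal tori. By Frobenius' formula, $g\in x^G\cdot y^G$ if and only if
$$\Sigma(g):=\sum_{\chi\in\Irr(G)}\frac{\chi(x)\chi(y)\chi(g^{-1})}{\chi(1)}
 \neq0.$$
We say that $\chi$ \emph{contributes} if $\chi(x)\chi(y)\neq0$.

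The tori $T_1,T_2$ are \emph{weakly orthogonal} if, in the dual group $G^*$,
no non-identity element of $T_1^*$ is conjugate to an element of $T_2^*$. By
\cite[\S7]{DL},
$$\chi(x)=\sum_{\theta\in\Irr(T_1)}
 \langle\chi,R_{T_1}^G(\theta)\rangle\,\theta(x),$$
and similarly for $y$. The rational Lusztig series partition $\Irr(G)$, so for
weakly orthogonal tori only unipotent characters contribute. For unipotent
$\chi$, the value $\chi(x)$ is the integer
$\langle\chi,R_{T_1}^G(1)\rangle$.

A \emph{Coxeter torus} is one attached to a product of simple reflections,
one from each $F$-orbit. We need the following theorem of Lusztig
\cite[6.7, 7.3, 7.8]{Lu}; see also \cite[Lemma 5]{Mi}.
\begin{itemize}
\item[(L)] If $T$ is a Coxeter torus, then the principal series part of
$R_T^G(1)$ is $\sum_{i=0}^m(-1)^i\rho_i$. In types $A_n$ and $\tw2D_n$ there
are no other constituents.
\end{itemize}

\begin{pro}\label{coxeter}
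{\sl Let $L$ be a Levi complement of a parabolic subgroup of $G$, all of whose
simple factors are of type $A_k$ (possibly over an extension field) or
$\tw2D_k$. Suppose that $T_1$ and $T_2$ are Coxeter tori of $G$ and $L$
respectively, and are weakly orthogonal. Then $(x,y)$ covers $G$.}
\end{pro}

\begin{proof}
By (L), the constituents of $R_{T_2}^L(1)$ lie in the principal series, and
hence so do those of $R_{T_2}^G(1)$. By (L) for $G$, only the $\rho_i$ can
contribute, and $\rho_i(x)=(-1)^i$.

Let $L$ correspond to $J\subseteq S$, with connected components of sizes
$m_1,m_2,\ldots$ On restriction to $W_J$, the reflection representation of $W$
is the sum of those of the components and of $m-|J|$ trivial representations.
Taking exterior powers and applying (L) to each factor of $L$, we get
$$\sum_{i=0}^m\rho_i(x)\rho_i(y)X^i
  =(1-X)^{m-|J|}\prod_j(1+X+\cdots+X^{m_j}).$$
All roots of this polynomial are roots of unity, so Theorem \ref{positive}
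applies.
\end{proof}

The second criterion serves for the exceptional groups and a few small cases.

\begin{pro}\label{half}
{\sl Suppose that $T_1$ and $T_2$ are weakly orthogonal.

{\rm (i)} If only $1_G$ and $\St$ contribute, then $(x,y)$ covers $G$.

{\rm (ii)} Suppose that the only other contributing characters are $\chi$ and
$\overline\chi$, of degree $d$, and put $k=|\{\chi,\overline\chi\}|$. If
$g\notin x^G\cdot y^G$ is non-central, then $g$ is not semisimple, $p$ divides
$|g^G|$, and $\operatorname{Re}\chi(g)=d/2$. In particular,
$|C_G(g)|\geq kd^2/4$.}
\end{pro}

\begin{proof}
Put $\delta=\St(x)\St(y)=\pm1$. As $T_1$ and $T_2$ are not conjugate, we have
$\sum_{\psi\in\Irr(G)}\psi(x)\psi(y)=0$. In case (i) this gives $\delta=-1$,
and $\Sigma(g)=1-\St(g)/\St(1)>0$ for non-central $g$. In case (ii) it gives
$\delta=1$ and
$$0=\Sigma(g)=1+\frac{\St(g)}{\St(1)}-\frac{\chi(g)+\overline\chi(g)}{d}.$$
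In terms of the central characters $\omega_\psi=|g^G|\psi(g)/\psi(1)$, this
reads
$$|g^G|+\omega_{\St}=\omega_\chi+\omega_{\overline\chi}.$$
Every irreducible character of $G/Z(G)$ other than $\St$ lies in the principal
$p$-block \cite[Chapter 8]{Hu}. Hence $\omega_\chi$ and
$\omega_{\overline\chi}$ are congruent to $|g^G|$ modulo a prime ideal above
$p$, and so $\omega_{\St}\equiv|g^G|\pmod p$. For semisimple $g$ this is
impossible, since then $\omega_{\St}=\pm|g^G|_{p'}$ while $p$ divides $|g^G|$.
Thus $g$ is not semisimple, so $\St(g)=0$, and the other claims follow.
\end{proof}

\subsection{Some small groups}

\begin{lem}\label{sl2}
{\sl Theorem \ref{main} is true for $SL_2(q)$, $q\geq4$.}
\end{lem}

\begin{proof}
Let $x$ and $y$ have traces $\alpha,\beta\neq\pm2$. Their classes consist of
all the elements with these traces. Up to conjugacy in $GL_2(q)$, a non-central
$g$ is a companion matrix. Write
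$$g=\begin{pmatrix}0&-1\\1&\gam\end{pmatrix},\qquad
  a=\begin{pmatrix}u&v\\ \beta+v-\gam u&\alpha-u\end{pmatrix}.$$
If $\det a=1$, then $a\in x^G$ and $a^{-1}g\in y^G$. The condition is
$$u^2-\gam uv+v^2-\alpha u+\beta v+1=0.$$
For $\gam\neq\pm2$ this has a solution: a translation removes the linear
terms, and a non-degenerate binary quadratic form takes every value. For
$\gam=\pm2$ there is a solution with $u=\pm v$, provided that
$\beta\neq\pm\alpha$ (with the same sign throughout).

If $q^2-1$ has a prime divisor $r\geq5$, take $|x|=r$ and $y=x^2$. Otherwise
$q\in\{5,7,17\}$. For $q=5,17$ take $|x|=3$ and $|y|=4$. For $q=7$ take
$x=y=\diag(2,4)$, of order $3$. Here only unipotent $g$ remain, and if $g$ is
upper unitriangular then $x^{-1}g\in y^G$.
\end{proof}

\begin{lem}\label{small}
{\sl Each of $SU_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, $SL_3(3)$, $SU_3(3)$ is
covered by a pair $(x,x)$, with $x$ regular semisimple of order $r=5$, $7$,
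$7$, $13$, $7$ respectively.}
\end{lem}

\begin{proof}
In all five groups the elements of order $r$ are regular semisimple.

1) In the first three groups these elements form one class. Take opposite
parabolic subgroups $QL$ and $Q^-L$, with $L\cong\mathsf A_5$ for $SU_4(2)$
and $L\cong SL_3(2)\cong PSL_2(7)$ otherwise. Every element of $L$ is a
product of two elements of order $r$. For $\mathsf A_5\cong SL_2(4)$ this
follows from the previous proof. For $PSL_2(7)$, note that products of two
opposite transvections have every trace other than $2$.

Let $U$ be the unipotent radical of $B$, and $U^-$ its opposite. Since
$G=UU^-B$, any $g\in G$ has a conjugate in $U^-B\subseteq Q^-LQ$. Write this
conjugate as $vx_1\cdot x_2u$, where $v\in Q^-$, $u\in Q$, and $x_1,x_2\in L$
have order $r$. The $x_i$ centralize no non-trivial element of $Q$ or $Q^-$.
So $vx_1$ is conjugate to $x_1$, and $x_2u$ to $x_2$.

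2) In the last two groups, we may assume that $g$ is not semisimple. Indeed,
in a simple group of Lie type, a product of two regular semisimple classes
contains every non-trivial semisimple element \cite{Gow}. By \cite{Atlas}, the
contributing characters are $1_G$, $\St$, a character $\varphi$ of degree $12$
(respectively $6$), and the Galois conjugates of a character $\psi$ of degree
$16$ (respectively $32$). The latter agree at $g$, and $x$ is not real. Hence
$$\Sigma(g)=1+\frac{\varphi(g)}{\varphi(1)}-3\,\frac{\psi(g)}{\psi(1)}.$$
The pair $(\varphi(g),\psi(g))$ is $(3,-2)$, $(0,1)$ or $(1,0)$ in $SL_3(3)$,
and $(-3,-4)$, $(0,-1)$ or $(1,0)$ in $SU_3(3)$. So $\Sigma(g)>0$.
\end{proof}

These groups are excluded from now on. We write $\ell_k$ for an odd prime
modulo which $q$ has order $k$. By Zsigmondy's theorem \cite{Zs}, $\ell_k$
exists for $k\geq3$ unless $(k,q)=(6,2)$. The primes $\ell_1$ and $\ell_2$
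exist unless $q-1$, respectively $q+1$, is a power of $2$.

\subsection{Linear and unitary groups}
Let $G=SL_n(q)$ and $\eps=1$, or $G=SU_n(q)$ and $\eps=-1$, where $n\geq3$.
Maximal tori correspond to partitions of $n$. In a torus of type $(n)$ of
$GL_n(q)$ or $GU_n(q)$, the eigenvalues of an element form a single orbit of
$z\mapsto z^{\eps q}$. If one of them is fixed by this map, the element is
scalar. So type $(n)$ is weakly orthogonal to every type having a part $1$.

For $k=n$ and $k=n-1$, choose $\lam$ of odd prime order whose orbit under
$z\mapsto z^{\eps q}$ has length $k$. This orbit, together with $1$ if
$k=n-1$, is the spectrum of a regular element of $G$. In $SL_n(q)$ the two
elements lie in Coxeter tori of $G$ and of the Levi subgroup $GL_{n-1}(q)$. In
$SU_n(q)$, the element with $k$ odd lies in a Coxeter torus of $G$. The one
with $k$ even lies in a Coxeter torus of a Levi subgroup of type
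$GL_{k/2}(q^2)$. So Proposition \ref{coxeter} applies.

By Zsigmondy's theorem, the required primes exist except in the following
cases.

\smallskip
(a) $G=SL_7(2)$, or $G=SL_3(q)$ with $q\geq7$ a Mersenne prime. Take
$|x|=\ell_n$, and let the eigenvalues of $y$ be all the $n^{\mathrm{th}}$
roots of unity. Then $T_2$ has type $(3,3,1)$ or $(1,1,1)$, and Proposition
\ref{coxeter} still applies.

\smallskip
(b) $G=SU_3(q)$, with $q-1\geq4$ a power of $2$. Take $|x|=\ell_6$ and
$y=\diag(\lam,1,\lam^{-1})$ with $|\lam|=\ell_2$. Besides $1_G$ and $\St$ there
is one unipotent character. It has degree $q(q-1)$ and takes the values
$-q,0,1$ on non-semisimple elements \cite{SF}. Now use Proposition \ref{half}.

\smallskip
(c) $G=SL_6(2)$. Take regular elements of orders $31$ and $7$ in tori of types
$(5,1)$ and $(3,3)$, which have coprime orders. The unipotent character values
on them are character values of $\mathsf S_6$. So, apart from $1_G$ and $\St$,
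only the character $(3,2,1)$ contributes; its degree is $d=6480$. The
centralizer of a non-semisimple element lies in that of an involution, and so
has order at most $2^9|SL_4(2)|<d^2/4$. Again use Proposition \ref{half}.

\subsection{Spin groups}
In an orthogonal or symplectic group, a torus of type
$(k_1^\pm,k_2^\pm,\ldots)$ preserves an orthogonal decomposition of the
natural module into \emph{blocks} of dimensions $2k_1,2k_2,\ldots$ (and a
line, in odd dimension). It acts on a block $k^\pm$ through a cyclic group of
order $q^k\mp1$. In the orthogonal case that block has Witt type $\pm$. Dual
tori have the same type.

In type $B_n$ we may assume that $q$ is odd and $n\geq3$, as the other groups
are symplectic. In types $D_n$ and $\tw2D_n$ we may assume that $n\geq4$. We
choose $x$ and $y$ as follows.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l|c|c}
 G&T_1&|x|&\mbox{condition}&T_2&|y|\\ \hline
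 B_n&(n^-)&\ell_{2n}&2\nmid n&(n^+)&\ell_n\\
 &&&2|n,\ q>3&((n-1)^+,1^\pm)&\ell_{n-1}\ell\\
 &&&2|n,\ n\geq6,\ q=3&((n-3)^+,3^+)&\operatorname{lcm}(\ell_{n-3},13)\\
 &&&(n,q)=(4,3)&(3^+,1^-)&52\\ \hline
 D_n&((n-1)^-,1^-)&\ell_{2n-2}&2\nmid n&(n^+)&\ell_n\\
 &&&2|n&((n-1)^+,1^+)&\ell_{n-1}\\ \hline
 \tw2D_n&(n^-)&\ell_{2n}&(n,q)\neq(4,2)&((n-1)^-,1^+)&\ell_{2n-2}\\
 &&&(n,q)=(4,2)&(3^+,1^-)&7
\end{array}$$
On a block $k^+$ or $k^-$ with $k>1$, the elements act with order $\ell_k$ or
$\ell_{2k}$ respectively. For $Spin_{13}(3)$ we let the two blocks of $y$
together carry all the primitive $13^{\mathrm{th}}$ roots of unity. On the
blocks $1^\pm$ the action is trivial, with two exceptions. In the second row,
$y$ acts there with order $\ell=\ell_1$ or $\ell_2$, at least one of which
exists. In the fourth row it acts as $-1\in\Omega_2^-(3)$.

Elements of odd order lift to elements of $G$ of the same order. The
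eigenvalues are distinct, except for a double eigenvalue $1$ in even dimension
or $-1$ in the fourth row. So $x$ and $y$ are regular.

In each row $T_1$ is a Coxeter torus, and $T_2$ is a Coxeter torus of a Levi
subgroup allowed in Proposition \ref{coxeter}. (In type $B_n$, a block $1^-$
corresponds to a factor $B_1=A_1$.) It remains to check weak orthogonality.

Represent a common element of the dual tori by a similitude $t$ of
$\FF_q^{2n}$ with multiplier $\gam$. On a block $k^-$, the eigenvalues of $t$
are the Galois conjugates of some $z$ with $z^{q^k+1}=\gam$. On a block $k^+$,
they are the conjugates of $z$ and $\gam/z$, for some $z\in\FF_{q^k}$. We claim:
\begin{itemize}
\item[$(*)$] If $z$ occurs on a block $k^-$, and also on a block $j^+$ with
$j$ odd or on a block $(k-1)^-$, then $z\in\FF_q$ and $z^2=\gam$.
\end{itemize}
In the first case the degree of $z$ over $\FF_q$ is odd and divides $2k$. So
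$z^{q^k}=z$ and $z^2=\gam$, and the degree is $1$. In the second case
$z^{q^k}=z^{q^{k-1}}$, which gives the same conclusion.

In types $B_n$ and $\tw2D_n$ the torus $T_1$ has a single block, so $(*)$
shows that $t$ is scalar. In type $D_n$, $(*)$ applies to every eigenvalue, so
$t$ is scalar on each block of either decomposition. If $t$ were not scalar,
its eigenspaces would be the two blocks of $T_1^*$, which have minus type. They
would also be sums of blocks of $T_2^*$, which have plus type. This
contradiction finishes the spin groups.

\subsection{Symplectic groups}
Let $G=Sp_{2n}(q)$ with $n\geq2$, and take $x$ of order $\ell_{2n}$ in the
Coxeter torus, of type $(n^-)$. Each $T_2$ below has exponent dividing $q^n-1$
and an even number of minus blocks. It is therefore weakly orthogonal to
$T_1$. Indeed, a non-trivial common element of the dual tori in $SO_{2n+1}(q)$
would be an involution whose $2n$-dimensional $(-1)$-eigenspace has both Witt
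types.

In general we take $T_2$ of type $(n^+)$, the Coxeter torus of $GL_n(q)$. The
eigenvalues of $y$ are then $\lam^{\pm q^i}$, $0\leq i<n$, for some
$\lam\in\FF_{q^n}$. For odd $n$, let $|\lam|=\ell_n$. For even $n$, let
$|\lam|=\ell_ns$, where $s$ is an odd prime divisor of $q^{n/2}-1$. For
$(n,q)=(6,2)$ and $(2,3)$, let $|\lam|=21$ and $8$ instead. The eigenvalues
are distinct, and Proposition \ref{coxeter} applies. Two cases are left.

\smallskip
(a) $n=2$, $q>3$, and only one of $\ell_1,\ell_2$ exists. Then $q$ is odd. Let
$\lam$ have that prime order, and let $y$ have the eigenvalues
$\pm\lam^{\pm1}$. If the prime is $\ell_1$, then $T_2$ is split and
Proposition \ref{coxeter} applies.

If it is $\ell_2$, then $T_2$ has type $(1^-,1^-)$. The unipotent characters
of degrees $q(q^2+1)/2$ and $q(q+1)^2/2$ have defect zero for $\ell_4$ and
$\ell_2$ respectively, so they do not contribute. This leaves $1_G$, $\St$,
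and $\theta_{10}$, of degree $d=q(q-1)^2/2$. On non-semisimple elements
$\theta_{10}\leq q<d/2$ by \cite{Sr}, so Proposition \ref{half} applies.

\smallskip
(b) $G=Sp_8(3)$. Take the pair in $Sp_4(9)<G$ given by (a). The elements have
orders $41$ and $10$ and are regular in $G$, and $T_2$ has type $(2^-,2^-)$.
By the Murnaghan--Nakayama rule \cite{LM}, the symbol of a contributing
character has a $4$-cohook, and also allows two $2$-cohooks to be removed in
succession. Besides $1_G$ and $\St$, this leaves the character $\chi$ with
symbol $(\{0,1,2,4\},\{1\})$. Its degree $d=235872$ satisfies
$d^2>6|Sp_6(3)|$.

Suppose that $g\notin x^G\cdot y^G$ is non-central, and note that
$\Sigma(g)=\Sigma(-g)$. By Proposition \ref{half}, $g$ is not semisimple and
$|C_G(g)|>|Sp_6(3)|$. The centralizer orders in symplectic groups \cite{Wa}
show that, up to sign, $g$ is one of the following.
\begin{itemize}
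\item A transvection. Then $|g^G|=3280$ is prime to $3$, contrary to
Proposition \ref{half}.
\item A unipotent element with Jordan blocks $(2^2,1^4)$. There are two such
classes, distinguished by the discriminant of a binary quadratic form. Both
contain transvections of $Sp_4(9)$, because the forms
$z\mapsto\tr_{\FF_9/\FF_3}(cz^2)$ realize both discriminants. So they are
covered by (a).
\item The element $\diag(-u,I_6)$, with $u\in SL_2(3)$ of order $3$. The four
classes of $\pm g^{\pm1}$ have centralizers of order $6|Sp_6(3)|$, and
$\operatorname{Re}\chi=d/2$ on each. They add at least
$d^2/(6|Sp_6(3)|)>1$ to $\langle\chi,\chi\rangle$, which is absurd.
\end{itemize}

\subsection{Exceptional groups}
Write $\Phi_k$ for the $k^{\mathrm{th}}$ cyclotomic polynomial evaluated at
$q$. For the Suzuki and Ree groups, $q$ is an odd power of $p$. Take
$|x|=\ell_i$ and $|y|=\ell_j$, with $(i,j)$ as in the table.
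$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c}
 G&(i,j)&\mbox{further characters}&\mbox{bound}\\ \hline
 \tw2B_2(q)&(4,1)&\mbox{none}&\\
 \tw2G_2(q)&(6,1)&\mbox{none}&\\
 E_6(q)&(9,8)&\mbox{none}&\\
 \tw2E_6(q)&(18,8)&\mbox{none}&\\
 E_7(q)&(18,7)&\mbox{none}&\\ \hline
 \tw3D_4(q)&(12,3)&\rho_1&\\ \hline
 G_2(q)&(6,3)&\chi,\overline\chi:\ d=q(q^2-1)^2/3&q^6\\
 F_4(q)&(12,8)&\chi,\overline\chi:\ d=q^4(q^2-1)^2(q^6-1)^2/4&q^{31}\\
 \tw2F_4(q)&(12,6)&\chi,\overline\chi:\ d=q^2(q^4-1)^2/3&q^{16}\\
 E_8(q)&(24,20)&\chi,\overline\chi:\ d>q^{104}/8&q^{191}
\end{array}$$

The lists of semisimple centralizers \cite{De,DeL} show that all elements of
these orders are regular, except for the order $\ell_3$ in $\tw3D_4(q)$. In
that group we choose $y$ in the torus $C_{\Phi_3}\times C_{\Phi_3}$. It has
$\ell_3+1\geq8$ subgroups of order $\ell_3$, and only four of them lie in the
kernel of a root. So $y$ can be taken regular.

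Outside types $E_6$, $\tw2E_6$ and $E_7$, the order of $T_1$ divides $\Phi_i$
and that of $T_2$ divides $\Phi_j^2$, so these orders are coprime. In types
$E_6$ and $\tw2E_6$ the orders are $\Phi_i$ and $\Phi_1\Phi_2\Phi_8$. A
non-trivial common element of the dual tori would have order $3$, with
connected centralizer of type $A_2(q^3)$ or $\tw2A_2(q^3)$. In type $E_7$ the
orders are $\Phi_2\Phi_{18}$ and $\Phi_1\Phi_7$, and such an element would be
an involution, with connected centralizer of type $\tw2E_6(q)\cdot(q+1)$. None
of these centralizers has order divisible by $\ell_j$. Thus $T_1$ and $T_2$
are always weakly orthogonal.

A contributing character has positive defect for both $\ell_i$ and $\ell_j$.
The third column lists the unipotent characters other than $1_G$ and $\St$
with this property, as read from their degrees in \cite[\S13.9]{Ca}. In the
last four rows they form a complex conjugate pair of cuspidal characters.

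The first five rows now follow from Proposition \ref{half}(i). For
$\tw3D_4(q)$ both tori are anisotropic, so $\St(x)\St(y)=1$. Column
orthogonality then gives $\rho_1(x)\rho_1(y)=-2$, and we apply Theorem
\ref{positive} to $(1-X)^2$.

In the last four rows, let $g$ be non-semisimple with $p$ dividing $|g^G|$.
Then $|C_G(g)|$ is at most the bound in the last column. For $G_2(q)$ and
$F_4(q)$ this is seen from the class lists \cite{Ch,En,Shi,Sho}; the condition
on $|g^G|$ excludes the root elements which are central in a Sylow
$p$-subgroup. For $\tw2F_4(q)$ and $E_8(q)$, the Borel--Tits theorem places
$C_G(g)$ in a proper parabolic subgroup, and the bound holds for the order of
that subgroup. In each row the bound is less than $d^2/2$, since $q\geq3$ for
$G_2(q)$ and $q\geq8$ for $\tw2F_4(q)$. By Proposition \ref{half}, the pair
$(x,y)$ covers $G$.

\medskip
In all cases $|x|$ is prime. The order of $y$ has at most two prime divisors,
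and has two only in types $B_n$ and $C_n$ with $n$ even. It fails to be
square-free only for $SL_2(5)$, $SL_2(17)$, $Sp_4(3)$ and $Spin_9(3)$. This
proves Theorem \ref{main}. \qed

\end{document}
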